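\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\ld}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\pp}{\partial}
\newcommand{\ven}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\CC}{\mathbb C}
\newcommand{\Nm}{\operatorname{Nm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{\bf Discrete Dubrovin Equations of Arbitrary Rank\\ and Their Generating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive discrete Dubrovin equations for spectral curves with any number $N$ of sheets, in a form that does not contain the invariants of the motion. They are equations of Bethe type for the zeros of two chains of Toeplitz determinants, and a three-term recurrence integrates them. For $(N,s)$-curves of every rank and genus, and for both the odd and the even mappings of KdV type, they are the stationarity conditions of an explicit function. Its stationary value generates the time step in the separation variables. This solves a problem posed by Nijhoff for $N=2$ and extends the solution to all ranks.
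\end{abstract}

\section{Introduction}

Finite-gap theory describes a periodic solution of a soliton equation by a fixed algebraic curve and a divisor that moves on it \cite{DMN}. For a hyperelliptic curve $y^2=U(\ld)$, the $\ld$-coordinates $\mu_1,\dots,\mu_g$ of the divisor, called the auxiliary spectrum, obey Dubrovin's equations
\begin{equation}
\dot\mu_i=\frac{\sqrt{U(\mu_i)}}{\prod_{j\ne i}(\mu_i-\mu_j)} .
\end{equation}
The coordinates of the points of the divisor are separation variables in the sense of Sklyanin \cite{Skl}.

Nijhoff \cite{Nij}, building on joint work with Enolskii \cite{NE}, derived the corresponding difference equations for the mappings of KdV type. He left two problems open. The first is to pass directly from these equations to linear motion on the Jacobian. The second is to find the generating function $W(\mu,\wt\mu)$ of the time step in the separation variables. The obstacle is that the equations contain the $g$ invariants, as coefficients of the curve, and these have to be eliminated.

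Kuznetsov and Vanhaecke \cite{KV} later constructed such maps as translations on Jacobians. On hyperelliptic curves they wrote down the function that realises the translation, which in substance settles the first problem in rank two. The equations of \cite{Nij} were quantised in \cite{FN}, where higher rank is listed as future work, and were derived for another KdV mapping in \cite{ANN}. Addition laws on non-hyperelliptic Jacobians are also known \cite{BL,BK}, but they describe the motion on a given curve. Generating functions of B\"acklund transformations are known in the local variables of many chains \cite{KS}. In separation variables, the closest result we know is that of Kuznetsov \cite{Kuz}, who found the generating function for removing one site from a chain of $2\times2$ matrices. We know of no solution of the second problem, even in rank two.

In this paper we solve both problems in every rank. In section 2 we show that a linear equivalence of divisors on an $N$-sheeted curve amounts to a system of Bethe equations in which no invariant appears. Section 3 gives the cases $N=2$ and $N=3$. In section 4 we prove that for $(N,s)$-curves the complete system is variational, and we obtain $W$. The appendix contains the facts on Toeplitz determinants that we use, including the proof that our nondegeneracy conditions hold generically.

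\section{Discrete Dubrovin Equations}

Let $s>N\ge2$ be coprime, and put $\ven=(-1)^{N-1}$ and $\Lambda=\sum_{i<N}E_{i,i+1}+\ld E_{N1}$. Give $\ld^jE_{il}$ the weight $Nj+l-i$. We consider polynomial $N\times N$ matrices
\begin{equation}\label{T}
T(\ld)=\Lambda^s+\text{terms of lower weight}.
\end{equation}
Products of $s$ factors of the form $\Lambda$ plus a constant lower triangular matrix have this shape. Such factors make up the monodromy matrices of the lattice Gel'fand--Dikii mappings \cite{NPCQ}, and $N=2$ gives the odd case of \cite{Nij}.

For $0<k<N$ write $ks=N\nu_k+\rho_k$ with $0<\rho_k<N$. The spectral curve is the $(N,s)$-curve
\begin{equation}\label{curve}
\Gamma:\quad R(\ld,\eta)=\det(\eta-T)=\eta^N+\sum_{k=1}^{N-1}H_k(\ld)\eta^{N-k}+(-1)^N\Delta(\ld)=0,
\end{equation}
where $\deg H_k\le\nu_k$ and $\Delta=\ven\ld^s+\cdots$. We take $\Gamma$ to be smooth. It then has genus $g=\sum\nu_k=\frac12(N-1)(s-1)$ and a single point $\infty$, at which $\ld=\kappa^N$ and $\eta\sim\kappa^s$. We call $\Delta$ and the coefficients $C_k$ of $\ld^{\nu_k}$ in $H_k$ the \emph{Casimirs}. The other $g$ coefficients are the \emph{invariants}.

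We recall the standard correspondence between matrices and divisors, cf.\ \cite{Beau}. The eigenvector $\psi$ with $\psi_1=1$ satisfies $\psi_i\sim\kappa^{i-1}$. The $\CC[\ld]$-span of the $\psi_i$ is stable under multiplication by $\eta$. It therefore consists of all functions whose finite poles are bounded by an effective divisor $\cD=\sum(\mu_i,\eta_i)$. The functions $\ld^j\psi_i$ have each pole order $0,1,2,\dots$ at $\infty$ exactly once, so Riemann--Roch gives $\deg\cD=g$ and $h^0(\cD-\infty)=0$. Conversely, for such a divisor we can choose $\psi_i\sim\kappa^{i-1}$ in $L(\cD+(i-1)\infty)$, and multiplication by $\eta$ then has a matrix (\ref{T}).

The time step is $\wt T=MTM^{-1}$, where $M$ is $\Lambda$ plus a constant lower triangular matrix. Here $\det M=\ven(\ld-\xi)$, and the kernel of $M(\xi)$ is required to be the eigenline at a point $p=(\xi,\zeta)$ of $\Gamma$. The components of $M\psi$ span those functions of the above module that vanish at $p$. Hence $f=(M\psi)_1$ satisfies
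\begin{equation}\label{step}
(f)=\wt\cD+p-\cD-\infty,\qquad f\sim\kappa .
\end{equation}
We call any relation (\ref{step}) between finite effective divisors of degree $g$ a \emph{step}. The mappings of \cite{Nij} have $\Delta(0)=0$ and $p=(0,0)$.

The first part of our construction needs much less structure. Until Theorem \ref{th1} has been proved, let $\Gamma:R=0$ be \emph{any} smooth affine curve, with $R$ monic of degree $N$ in $\eta$ and $R(\ld,0)=(-1)^N\Delta\not\equiv0$. Let $f$ be any invertible rational function on $\Gamma$. Let $B(\ld)$ be a polynomial whose zeros, assumed simple, are the $\ld$-coordinates of the finite poles of $f$. Write $\Nm$ for the product over the $N$ sheets. Then $B^+=B\Nm f$ is a polynomial whose zeros are the $\ld$-coordinates of the finite zeros of $f$.

Fix an integer $q\ge-1$, put $m=q+N-1$, and define
\begin{equation}\label{tau}
h_j=\sum_{\rm sheets}\frac{f\eta^j}{R_\eta},\qquad
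\tau_k^j=B\det(h_{j+i-l})_{i,l=1}^k,\qquad
X_k=\tau_k^m,\quad Y_k=\tau_k^{m+1}.
\end{equation}
For $k=N$ the Toeplitz matrix is a product of two Vandermonde matrices and a diagonal one, which gives $\tau_N^j=B^+\Delta^{j-N+1}$. Thus
\begin{equation}\label{bc}
X_0=Y_0=B,\qquad X_N=B^+\Delta^q,\qquad Y_N=B^+\Delta^{q+1}.
\end{equation}

For $0<k<N$ the functions $X_k$ and $Y_k$ are polynomials. To see this, note that $h_j\,d\ld$ is the trace of $f\eta^j\,d\ld/R_\eta$, and that $d\ld/R_\eta$ is holomorphic on $\Gamma$. Only indices $j\ge0$ occur, and for these $h_j$ has at most simple poles, at the $\mu_i$, with residues of the form $c_i\eta_i^j$. The residue of the Toeplitz matrix has rank at most one, so its determinant has at most a simple pole, which $B$ cancels.

We call the data \emph{admissible} if $B$, $B^+$ and the $X_k,Y_k$ with $0<k<N$ are nonzero and pairwise coprime, have simple zeros, and are all coprime to $\Delta$, with the possible exception of $B^+$. The Desnanot--Jacobi identity reads
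\begin{equation}\label{Q}
(\tau_k^j)^2-\tau_{k-1}^j\tau_{k+1}^j=\tau_k^{j-1}\tau_k^{j+1}.
\end{equation}
For admissible data every $h_j$ is regular at the zeros of $X_k$ and $Y_k$. Taking $j=m+1$ and $j=m$ in (\ref{Q}), we obtain for $0<k<N$
\begin{equation}\label{dD}
\boxed{\;
\begin{aligned}
Y_k(x)^2&=Y_{k-1}(x)\,Y_{k+1}(x)&&\text{at every zero $x$ of $X_k$},\\
X_k(y)^2&=X_{k-1}(y)\,X_{k+1}(y)&&\text{at every zero $y$ of $Y_k$}.
\end{aligned}\;}
\end{equation}
With the boundary values (\ref{bc}), these are our discrete Dubrovin equations. The curve enters them only through $\Delta$.

To integrate them, define polynomials in $\eta$ by $P_0=1$, $v_0=0$ and
\begin{equation}\label{rec}
P_{k+1}=(\eta-u_k)P_k+v_k\eta P_{k-1},\qquad
u_k=\frac{X_kY_{k+1}}{X_{k+1}Y_k},\quad v_k=\frac{X_{k-1}Y_{k+1}}{X_kY_k},
\end{equation}
and put
\begin{equation}\label{inv}
R=P_N,\qquad f=\frac{\ven\,Y_N}{\eta^{q+1}X_{N-1}P_{N-1}} .
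\end{equation}

\begin{theorem}\label{th1}
Fix $\Delta$ and $q$. For every admissible solution of (\ref{bc}) and (\ref{dD}), $P_N$ is a polynomial in $\ld$ and $\eta$. Formulae (\ref{tau}) and (\ref{inv}) are inverse bijections between the admissible triples $(\Gamma,f,B)$ and the admissible solutions whose curve $P_N=0$ is smooth. The finite poles and zeros of $f$ are the points
\begin{equation}\label{pts}
\eta=\frac{Y_1}{X_1}\ \text{ over the zeros of }B,\qquad
\eta=\frac{\Delta X_{N-1}}{Y_{N-1}}\ \text{ over the zeros of }B^+,
\end{equation}
respectively, and they are simple.
\end{theorem}

\begin{proof}
By Lemma \ref{lemA}, (\ref{tau}) and (\ref{inv}) are inverse to each other over the field $\CC(\ld)$. We have already derived (\ref{dD}) from a triple. It remains to start from an admissible solution and prove that $R$ is a polynomial and that $f$ has the stated divisor.

By (\ref{bc}), $u_0=Y_1/X_1$ and $u_{N-1}=\Delta X_{N-1}/Y_{N-1}$. So the coefficients of (\ref{rec}) have poles only at zeros of $X_k$ or $Y_k$ with $0<k<N$. Two steps of the recurrence give
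\[
P_{k+1}=\bigl[\eta^2+(v_k-u_k-u_{k-1})\eta+u_ku_{k-1}\bigr]P_{k-1}+v_{k-1}\eta(\eta-u_k)P_{k-2},
\]
and we have
\[
v_k-u_{k-1}=\frac{X_{k-1}(Y_{k-1}Y_{k+1}-Y_k^2)}{X_kY_kY_{k-1}},\qquad
v_k-u_k=\frac{Y_{k+1}(X_{k-1}X_{k+1}-X_k^2)}{X_kY_kX_{k+1}} .
\]
At a zero of $X_k$, only $u_{k-1}$ and $v_k$ have poles. These are simple, and $u_k$ and $v_{k+1}$ vanish. By (\ref{dD}), $v_k-u_{k-1}$ is regular, and hence so is $P_{k+1}$. The simple pole of $P_k$ is cancelled by $v_{k+1}$ in the next step, so all later $P_j$ are regular.

At a zero of $Y_k$, only $u_k$ and $v_k$ have poles, and $u_{k-1}$ and $v_{k-1}$ vanish. By (\ref{dD}), $v_k-u_k$ is regular, and hence so are all the $P_j$. This shows that $P_N$ and $X_{N-1}P_{N-1}$ are polynomials.

Now let $F=\eta^{q+1}f$. By (\ref{res}), $\Nm F=Y_N/B$. Over a value of $\ld$ with $Y_N\ne0$, the function $1/F$ is regular and has norm $B/Y_N$. So $F$ has no zeros there, and it has exactly one pole, which is simple, over each zero of $B$. At a zero of $B$ we have $v_1=0$, so all $P_k$ with $k\ge1$ vanish at $\eta=u_0$. This locates the pole. The same statements hold for $f$, because either $q=-1$ or $\Delta\ne0$ at such a value.

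Finally, let $Y_N(\ld_0)=0$. The last step of (\ref{rec}) gives a second expression for $F$ on $\Gamma$:
\[
F=\frac{\ven Y_N}{X_{N-1}P_{N-1}}=-\frac{\ven Y_{N-1}(\eta-u_{N-1})}{X_{N-2}\,\eta P_{N-2}} .
\]
At $\ld_0$ the polynomials $P_{N-1}$ and $\eta P_{N-2}$ have no common root, by (\ref{res}). Also $R=(\eta-u_{N-1})P_{N-1}$ there. Hence $F$ is regular over $\ld_0$ and vanishes only at the point $\eta=u_{N-1}(\ld_0)$. By the norm, its order there is the order of $Y_N$. If $\Delta(\ld_0)=0$, this point has $\eta=0$, and $\eta$ vanishes there to the order of $\Delta$. In either case $f$ vanishes at this point to the order of $B^+$, and it is regular and nonzero at the other points over $\ld_0$.
\end{proof}

We now return to $(N,s)$-curves and steps (\ref{step}). Here
\begin{equation}\label{B}
B=\prod_{i=1}^g(\ld-\mu_i),\qquad \wt B=\prod_{i=1}^g(\ld-\wt\mu_i),\qquad B^+=\ven(\ld-\xi)\wt B .
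\end{equation}
Choose $q\ge-1$ so that $n=(sq+1)/N$ is an integer. Since $R_\eta\sim N\eta^{N-1}$, we have $h_m\sim\ld^n$ and $h_{m+j}=O(\ld^{n+js/N})$. For $0<|j|<N$ the exponent is not an integer, so the bound is not attained. The diagonal term therefore dominates the determinant $X_k$, and
\begin{equation}\label{deg}
X_k=\ld^{g+kn}+\cdots\quad(0\le k\le N),\qquad
Y_k=(-1)^ka_k\ld^{g+kn+\nu_k}+\cdots\quad(0<k<N)
\end{equation}
for some numbers $a_k$. For these curves we include $a_k\ne0$ in the definition of admissibility.

It remains to express the Casimirs $C_k$ in terms of the $X_k$ and $Y_k$. Define $\alpha_k$ and $\beta_k$ by
\[
\alpha_k=(-1)^k\frac{Y_k}{X_k}\quad(1\le k\le N),\qquad
1-\alpha_k\beta_k=\frac{X_{k-1}X_{k+1}}{X_k^2}\quad(0<k<N).
\]
Then (\ref{rec}) is the result of eliminating $Q_k$ from the system
\begin{equation}\label{sz}
P_k=\eta P_{k-1}+\alpha_kQ_{k-1},\qquad Q_k=Q_{k-1}+\beta_k\eta P_{k-1},\qquad P_0=Q_0=1 .
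\end{equation}
So $H_k$ is a polynomial in the $\alpha_j$ and $\beta_j$. It is homogeneous of degree $k$ if $\deg\alpha_j=j$ and $\deg\beta_j=-j$. It equals $\alpha_k+\alpha_N\beta_{N-k}$ plus terms that are at least quadratic in the variables of index less than $N$.

Let $\sigma(X)$ denote the sum of the zeros minus the sum of the poles of a rational function $X$. By (\ref{deg}), as $\ld\to\infty$,
\[
\alpha_N\sim-\ld^s,\qquad \alpha_k\sim a_k\ld^{\nu_k},\qquad \beta_k=b_k\ld^{-\nu_k-1}+\cdots,
\]
where $a_kb_k=\sigma(X_{k-1})-2\sigma(X_k)+\sigma(X_{k+1})$. Assign the \emph{defect} $\rho_j$ to $\alpha_j$ and $a_j$, the defect $N-\rho_j$ to $\beta_j$ and $b_j$, and the defect $0$ to $\alpha_N$. A monomial of $H_k$ with total defect $d$ is $O(\ld^{(ks-d)/N})$, and $d\equiv\rho_k \bmod N$. Hence
\[
H_k=J_k(a,b)\,\ld^{\nu_k}+O(\ld^{\nu_k-1}),
\]
where $J_k$ is the part of $H_k$ of defect $\rho_k$, with $\alpha_N$ replaced by $-1$. It has the form
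\[
J_k=a_k-b_{N-k}+(\text{a polynomial in variables of defect less than }\rho_k).
\]
The equations $J_k=C_k$ are thus triangular in $b$. Solving them in order of increasing defect gives unique polynomials $b_k=b_k(a)$, which depend on the $C_k$. So the Casimirs take their prescribed values exactly when
\begin{equation}\label{cas}
\sigma(X_{k-1})-2\sigma(X_k)+\sigma(X_{k+1})=a_k\,b_k(a),\qquad 0<k<N .
\end{equation}

This computation used only (\ref{deg}). Every admissible solution of (\ref{dD}) with the boundary data (\ref{B}) and the degrees (\ref{deg}) therefore yields an $(N,s)$-curve. Its function $f$ has a simple pole at $\infty$, by counting zeros and poles, and $f\sim\kappa$ because $h_m=X_1/X_0\sim\ld^n$. We have proved the following.

\begin{theorem}\label{th2}
Fix the Casimirs and $\xi$. The admissible steps (\ref{step}) with $p$ over $\xi$ correspond bijectively to the admissible solutions of (\ref{dD}) and (\ref{cas}) that have the form (\ref{bc}), (\ref{B}), (\ref{deg}) and a smooth curve.
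\end{theorem}

For given $\mu$ and $\wt\mu$, the unknowns are the $a_k$ and the zeros of $X_k$ and $Y_k$, $0<k<N$. We call them the \emph{internal variables}. There is one equation for each of them.

The integration is now direct. From a solution, (\ref{rec}) produces both the invariants and the function $f$. Abel's theorem applied to $f$ gives
\begin{equation}
\sum_{i=1}^g\int_{(\mu_i,\eta_i)}^{(\wt\mu_i,\wt\eta_i)}\omega\equiv\int_p^\infty\omega
\end{equation}
modulo periods, where $\omega$ is the vector of holomorphic differentials $\ld^j\eta^{N-k-1}d\ld/R_\eta$, $0\le j<\nu_k$.

The next statement, proved in the appendix, shows that the equations describe the generic motion.

\begin{prop}\label{gen}
Let $p$ be any point of the plane. For a generic $(N,s)$-curve through $p$ and a generic divisor $\cD$ on it, the step (\ref{step}) is admissible.
\end{prop}

\section{Explicit Examples: $N=2$ and $N=3$}

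For $N=2$ we use the notation of \cite{Nij}:
\[
T=\begin{pmatrix}A&B\\ C&D\end{pmatrix},\qquad M=\begin{pmatrix}w&1\\ \ld&0\end{pmatrix},\qquad \wt C=\ld B,\qquad \wt D=A-wB,
\]
with $C(0)=D(0)=0$. Take $q=-1$. Then $f=(\eta-\wt D)/B$, and (\ref{tau}) gives $X_1=1$, $Y_1=\wt A$ and $B^+=-\ld\wt B$. The equations (\ref{dD}) and (\ref{pts}) become
\begin{equation}\label{n2}
\Delta(y)+yB(y)\wt B(y)=0\ \text{ at the zeros of }\wt A,\qquad
\eta_i=\wt A(\mu_i),\qquad \wt\eta_i=\frac{\Delta(\wt\mu_i)}{\wt A(\wt\mu_i)} .
\end{equation}
So $\wt A$ is a factor of a polynomial that is known once $\mu$ and $\wt\mu$ are given. The complementary factor is $\wt D$, and $\wt A+\wt D$ returns the invariants. The conjugate variable used in \cite{Nij} is the other eigenvalue, $A(\mu_i)=\Delta(\mu_i)/\eta_i$.

In the odd case $s=2g+1$ we have $\wt A=a\ld^g+\cdots$ with $a=-a_1$. The Casimir $I_g=-C_1$ is the top coefficient of the trace. Since $b_1=a_1-C_1$, equation (\ref{cas}) reads
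\begin{equation}\label{odd}
a^2-I_ga=\sum_i(\mu_i+\wt\mu_i)-\sigma(\Delta).
\end{equation}

In the even case of \cite{Nij}, $\Delta$ is monic of degree $2g+2$ and $\wt A$ is monic of degree $g+1$. The common leading coefficient $B_g$ of $B$ and $\wt B$ is a Casimir. Here $N$ and $s$ are not coprime, but Theorem \ref{th1} applies. No further equation is needed, because $\wt A\wt D=\Delta+\ld B\wt B$ already fixes the coefficient of $\ld^g$ in the trace.

In both cases $\wt A-\frac12\operatorname{tr}T$ has degree at most $g$. Its value at $0$ is $\frac12\operatorname{tr}T(0)$, and its values at the $\mu_i$ and $\wt\mu_i$ are square roots of $\frac14(\operatorname{tr}T)^2-\Delta$. Equating its Lagrange interpolants through $(0,\mu)$ and through $(0,\wt\mu)$ recovers the discrete Dubrovin equations of \cite{Nij}.

For $N=3$, the Boussinesq case, let $s=3r+1$ and $q=-1$. Then $g=3r$, and $X_1,X_2,Y_1,Y_2$ have degrees $2r,r,3r,3r$. With $B^+=(\ld-\xi)\wt B$, the equations (\ref{dD}) say that
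\[
\begin{aligned}
X_1&\ \text{ divides }\ Y_1^2-BY_2, &\qquad X_2&\ \text{ divides }\ Y_2^2-B^+Y_1,\\
Y_1&\ \text{ divides }\ X_1^2-BX_2, &\qquad Y_2&\ \text{ divides }\ \Delta X_2^2-B^+X_1 .
\end{aligned}
\]
From (\ref{sz}) we find $H_1=\alpha_1+\alpha_2\beta_1+\alpha_3\beta_2$ and $H_2=\alpha_2+\alpha_3(\beta_1+\alpha_1\beta_2)$. Hence $J_1=a_1-b_2$ and $J_2=a_2-b_1-a_1b_2$, and (\ref{cas}) holds with
\begin{equation}\label{n3}
b_1=a_2-C_2-a_1(a_1-C_1),\qquad b_2=a_1-C_1 .
\end{equation}

\section{Connection with Separation of Variables}

On the space of divisors with fixed Casimirs we take the symplectic form $\sum_i d\log\eta_i\wedge d\mu_i$, as in \cite{Nij}. We look for a function whose stationarity conditions are (\ref{dD}) and (\ref{cas}).

Let $\Omega(z)=z\log z-z$, with $\Omega(0)=0$. For rational functions $X=c_X\prod(\ld-x)$ and $Y=c_Y\prod(y-\ld)$, with poles counted as zeros of negative multiplicity, put
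\[
\Phi(X,Y)=\sum_{x,y}\Omega(y-x)+\sigma(Y)\log c_X-\sigma(X)\log c_Y .
\]
At simple zeros, $\exp\pp_y\Phi=X(y)$ and $\exp\pp_x\Phi=1/Y(x)$. With the boundary values (\ref{bc}), define
\begin{equation}\label{W0}
W_0=\sum_{k=0}^{N-1}\bigl[\Phi(X_k,Y_{k+1})+\Phi(X_{k+1},Y_k)\bigr]-2\sum_{k=1}^{N-1}\Phi(X_k,Y_k)-\Phi(B^+,\Delta).
\end{equation}
A change of branch adds $2\pi i$ times an integer combination of the zeros. We always work modulo such terms, so stationarity in a zero $x$ means $\exp\pp_xW_0=1$.

For a zero $x$ of $X_k$, a zero $y$ of $Y_k$, a zero $\mu$ of $B$ and a zero $\mu^+$ of $B^+$ with $\Delta(\mu^+)\neq0$, we find
\begin{equation}\label{der}
\begin{aligned}
e^{\pp_xW_0}&=\frac{Y_k^2}{Y_{k-1}Y_{k+1}}(x),&\qquad e^{\pp_yW_0}&=\frac{X_{k-1}X_{k+1}}{X_k^2}(y),\\
e^{-\pp_\mu W_0}&=\frac{Y_1}{X_1}(\mu),&\qquad e^{\pp_{\mu^+}W_0}&=\frac{\Delta X_{N-1}}{Y_{N-1}}(\mu^+).
\end{aligned}
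\end{equation}
Thus, for any spectral curve, stationarity in the internal zeros is (\ref{dD}), and the remaining derivatives give the points (\ref{pts}). For $(N,s)$-curves we also have $c_{Y_k}=\pm a_k$, so that
\begin{equation}\label{dera}
a_k\frac{\pp W_0}{\pp a_k}=-\bigl[\sigma(X_{k-1})-2\sigma(X_k)+\sigma(X_{k+1})\bigr].
\end{equation}
To obtain (\ref{cas}) we need a potential for the polynomials $b_k(a)$.

\begin{lemma}
The polynomial $V(a)=\int_0^1\sum_ka_kb_k(ta)\,dt$ satisfies $\pp V/\pp a_k=b_k(a)$.
\end{lemma}

\begin{proof}
Regard the $\alpha_k,\beta_k$ in (\ref{sz}) as independent variables. Give them the Ablowitz--Ladik bracket $\{\alpha_k,\beta_l\}=\delta_{kl}(1-\alpha_k\beta_k)$, with $\alpha_N$ central and all other brackets zero. The $H_k$ then commute. This is known \cite{CS}, and we include the short verification. Put
\[
K_k=\frac{P_k(\eta)Q_k(\eta')-Q_k(\eta)P_k(\eta')}{\eta-\eta'} .
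\]
We claim that for $k<N$
\[
\{P_k(\eta),P_k(\eta')\}=\{Q_k(\eta),Q_k(\eta')\}=0,\qquad \{P_k(\eta),Q_k(\eta')\}=\eta'K_k .
\]
This is clear for $k=0$. In the inductive step the first two relations follow from the symmetry of $K_{k-1}$ in $\eta,\eta'$. Both sides of the third equal
\[
(1-\alpha_k\beta_k)\,\eta'\bigl[\eta K_{k-1}+Q_{k-1}(\eta)P_{k-1}(\eta')\bigr].
\]
The argument for the first relation also applies to $k=N$, and gives $\{H_k,H_l\}=0$.

The term $1$ of the bracket lowers the defect by $N$, and the term $\alpha_k\beta_k$ preserves it. The part of defect $\rho_k+\rho_l-N$ in $\{H_k,H_l\}=0$ therefore says that $J_k$ and $J_l$ commute for the canonical bracket $\{a_k,b_l\}=\delta_{kl}$. Their common level set $b=b(a)$ is then Lagrangian. So $\sum b_k(a)\,da_k$ is closed, and $V$ is its primitive.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $s>N\ge2$ be coprime. Fix the Casimirs and $\xi$, and let
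\begin{equation}\label{W}
W=W_0+V(a),
\end{equation}
with $X_k,Y_k$ of the form (\ref{bc}), (\ref{B}), (\ref{deg}).

{\rm(i)} The admissible steps with $p$ over $\xi$ correspond bijectively to the admissible points, with smooth curve, at which $W$ is stationary in the internal variables. At such a point
\begin{equation}\label{can}
\eta_i=\exp\Bigl(-\frac{\pp W}{\pp\mu_i}\Bigr),\qquad \wt\eta_i=\exp\frac{\pp W}{\pp\wt\mu_i},
\end{equation}
and $\zeta=\exp(\pp W/\pp\xi)$ if $\Delta(\xi)\ne0$.

{\rm(ii)} Suppose that the Casimirs and $\xi$ are generic, or that $p=(0,0)$ and the Casimirs are generic subject to $\Delta(0)=0$. Then admissible steps are dense in the graph of the map $\cD\mapsto\wt\cD$, and $(\mu,\wt\mu)$ are local coordinates at a generic point of the graph. Near such a point the stationary value $W(\mu,\wt\mu)$ is a generating function of the map: it satisfies (\ref{can}).
\end{theorem}

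\begin{proof}
By (\ref{der}), (\ref{dera}) and the lemma, the stationarity conditions are (\ref{dD}) and (\ref{cas}). Part (i) follows from Theorem \ref{th2} and (\ref{pts}).

The triples $(\Gamma,p,\cD)$ form an irreducible variety, and so do those with $p=(0,0)$. Density for generic Casimirs thus follows from Proposition \ref{gen}. Order the points of $\cD$ and $\wt\cD$, and let $\mathcal L\subset(\CC\times\CC^*)^{2g}$ be an irreducible component of the graph. It has dimension $2g$, because the invariants enter $R$ linearly and are determined by $g$ generic points. By (i),
\[
dW=\sum_i(\log\wt\eta_i\,d\wt\mu_i-\log\eta_i\,d\mu_i)
\]
on a dense subset of $\mathcal L$, so $\mathcal L$ is Lagrangian.

Suppose that the projection $Z$ of $\mathcal L$ to the $(\mu,\wt\mu)$-space has dimension less than $2g$. Consider the fibre over a generic point $z\in Z$. In the coordinates $(-\log\eta,\log\wt\eta)$ its tangent spaces all equal the annihilator of $T_zZ$, since $\mathcal L$ is Lagrangian. The fibre is thus locally a coset of a connected subgroup of $(\CC^*)^{2g}$. As the fibre is algebraic, this subgroup is an algebraic torus, so $T_zZ$ is defined over $\mathbb Q$. By continuity $T_zZ$ is locally constant. Hence a nontrivial relation
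\[
\sum_ic_i\mu_i+\sum_i\wt c_i\wt\mu_i={\rm const}
\]
holds on $\mathcal L$.

Fix $\Gamma$ and $p$, and let the $i$th point of $\cD$ tend to $\infty$, the other points being generic. The limiting divisor has $h^0(\cD)=1$ and does not contain $p$, so $h^0(\wt\cD-\infty)=h^0(\cD-p)=0$. Therefore $\wt\cD$ stays finite while $\mu_i\to\infty$, and $c_i=0$. Then all the $\wt c_i$ vanish too, because $\wt\cD$ ranges over a dense set of divisors. This is a contradiction.

So $(\mu,\wt\mu)$ are local coordinates at a generic point of $\mathcal L$, and the internal variables are holomorphic functions of them. By stationarity, they contribute nothing to the derivatives of $W(\mu,\wt\mu)$.
\end{proof}

For the mappings of KdV type the result takes a short form. Up to a constant,
\begin{equation}\label{WKdV}
W=\Phi\Bigl(-\frac{\ld B\wt B}{\Delta},\,\wt A\Bigr)-\Phi(\ld\wt B,\Delta)+V,
\end{equation}
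where $V=\frac12a^2-I_ga$ in the odd case and $V=0$ in the even case. The even case follows from (\ref{der}) alone, since there all leading coefficients are Casimirs and $\mu,\wt\mu$ can be prescribed freely in (\ref{n2}). To evaluate (\ref{WKdV}) one only has to find the roots of $\Delta+\ld B\wt B$ and, in the odd case, solve the quadratic (\ref{odd}). This is the generating function sought in \cite{Nij}, for every genus. For the trigonal curves of section 3, (\ref{n3}) gives
\[
V=a_1a_2-\tfrac13a_1^3+\tfrac12C_1a_1^2-C_2a_1-C_1a_2 .
\]

The formula $\zeta=\exp(\pp W/\pp\xi)$ is the spectrality property of \cite{KS}, here in separation variables. As in the Toda-type systems of \cite{BPS}, it is tied to a closure relation. Write $W_\xi$ for the stationary value. Denote the steps attached to two points $p,p'$ of $\Gamma$, lying over $\xi,\xi'$, by a tilde and a hat. They commute, being translations on the Jacobian.

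\begin{cor}
For generic $\Gamma$, $\cD$, $p$ and $p'$, and modulo the choice of branches,
\[
W_\xi(\mu,\wt\mu)+W_{\xi'}(\wt\mu,\wh{\wt\mu})=W_{\xi'}(\mu,\wh\mu)+W_\xi(\wh\mu,\wh{\wt\mu}).
\]
\end{cor}

\begin{proof}
Fix $\Gamma$. The triples $(\cD,p,p')$ for which all four steps are admissible and $\Delta(\xi)\Delta(\xi')\neq0$ form a connected open set. By Proposition \ref{gen} it meets the diagonal $p=p'$. By Theorem \ref{main}(i) the two sides have the same differential on this set, and on the diagonal they coincide.
\end{proof}

\section{Conclusions}

We have replaced the discrete Dubrovin equations by the system (\ref{dD}), which has the same form in every rank and contains no invariants. For $(N,s)$-curves it is completed by (\ref{cas}) and generated by (\ref{W}).

Several ingredients are known in other settings. That a B\"acklund transformation compares two normalisations of one eigenvector was observed in \cite{KV}. The recurrences (\ref{rec}) and (\ref{sz}) are those of Laurent biorthogonal polynomials and of the relativistic Toda chain \cite{Bax,KMZ}, and (\ref{Q}) is the $Q$-system of type $A$ \cite{DFK}. Equations of the shape (\ref{dD}), with potentials built from $\Omega$, are the vacuum equations of two-dimensional quiver gauge theories, whose relation to cluster mutations was found in \cite{BPZ}. The function $\Omega$ also appears in the generating functions of \cite{Kuz}. The use of a Euclidean algorithm to descend from the curve to the $\ld$-line was suggested by the computation of traces in $K_2$ in \cite{RT}. What is new here is the equivalence of these equations with the motion of the divisor, and the resulting generating function.

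Two limitations remain. Theorem \ref{th1} and the formulae (\ref{der}) hold for arbitrary smooth spectral curves, but for $N>2$ we have determined the boundary term $V$ only for $(N,s)$-curves. Also, part (ii) of Theorem \ref{main} is proved for generic Casimirs. For special values, part (i) still describes every admissible step.

\appendix
\section*{Appendix: Toeplitz Determinants}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}

The first lemma is classical, cf.\ \cite{Bax,KMZ}. We prove it in the normalisation used above.

\begin{lemma}\label{lemA}
Let $X_k,Y_k\in\CC(\ld)$, $0\le k\le N$, be nonzero, with $X_0=Y_0=B$ and $Y_N=\Delta X_N$. Define the $P_k$ by (\ref{rec}). Then
\begin{equation}\label{res}
P_k(0)=(-1)^k\frac{Y_k}{X_k},\qquad
r_k:=\prod_{P_{k+1}(z)=0}P_k(z)=\frac{B\,Y_{k+1}^k}{X_k^{k+1}} .
\end{equation}
If $X_k,Y_k$ are the determinants (\ref{tau}) of a pair $(R,f)$, then (\ref{inv}) holds. Conversely, if $P_N$ has distinct roots, they are the determinants of the pair (\ref{inv}).
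\end{lemma}

\begin{proof}
The first formula follows from (\ref{rec}) at $\eta=0$. By the symmetry of the resultant,
\[
r_k=\prod_{P_k(z)=0}v_kzP_{k-1}(z)=v_k^k\,\frac{Y_k}{X_k}\,r_{k-1},
\]
and the second formula follows by induction from $r_0=1$.

Given $(R,f)$, let $L$ be the linear functional with $L[\eta^j]=h_j$. There is a unique monic polynomial $P_k$ of degree $k$ with
\begin{equation}\label{orth}
L[\eta^{m-j}P_k]=0,\qquad 0\le j<k .
\end{equation}
For $k<N$, Cramer's rule gives
\begin{equation}\label{norms}
L[\eta^{m-k}P_k]=\frac{X_{k+1}}{X_k},\qquad L[\eta^{m+1}P_k]=(-1)^k\frac{Y_{k+1}}{X_k}.
\end{equation}
The right side of (\ref{rec}) satisfies (\ref{orth}) for the index $k+1$. Indeed, the conditions with $0<j<k$ hold term by term, and those with $j=0$ and $j=k$ follow from (\ref{norms}). So these polynomials are the ones defined by (\ref{rec}), and clearly $P_N=R$.

By Lagrange interpolation, $\sum_{\rm sheets}\eta^i/R_\eta$ vanishes for $0\le i\le N-2$, and it equals $\ven/\Delta$ for $i=-1$. Hence (\ref{orth}) for $k=N-1$ says that $f\eta^{q+1}P_{N-1}$ has the same value on all sheets. The first formula in (\ref{norms}) then says that this value is $\ven Y_N/X_{N-1}$, which is (\ref{inv}).

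Conversely, define $(R,f)$ by (\ref{inv}). By the preceding paragraph, (\ref{orth}) and the first formula in (\ref{norms}) hold for $k=N-1$, and (\ref{orth}) is trivial for $k=N$. They follow for all smaller $k$ by descending induction, using
\[
v_kL[\eta^{m-j}P_{k-1}]=L\bigl[\eta^{m-j-1}(P_{k+1}-\eta P_k+u_kP_k)\bigr].
\]
The $P_j$ therefore triangularise the Toeplitz matrix, so $\tau_k^m=B\prod_{j<k}X_{j+1}/X_j=X_k$. Finally, Cramer's rule gives $\tau_k^{m+1}=(-1)^kP_k(0)\tau_k^m=Y_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
Let $p=(\xi,\zeta)$, and let $\mathcal V$ be the affine space of matrices (\ref{T}) with $T(\xi)e_1=\zeta e_1$. For these, $f=\psi_2$. Every generic pair $(\Gamma,\cD)$ arises from $\mathcal V$, since we may subtract constants from $\psi_2,\dots,\psi_N$ to make them vanish at $p$. It suffices to treat a generic $T\in\mathcal V$. Its divisors $\cD$ and $\wt\cD$ are generic, so $B$ and $\wt B$ have simple zeros, different from $\xi$.

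For a matrix $S$, let $Z_k^j(S)$ be the determinant with the rows $e_1^tS^i$, $0\le i<N-k$, and $e_2^tS^{j+i}$, $0\le i<k$. Write $Z_0$ for $Z_0^j$. Suppose that $S=\Psi\operatorname{diag}(z_a)\Psi^{-1}$, and let $(\varphi_a)$ and $(\chi_a)$ be the first two rows of $\Psi$. With $d_I$ the Vandermonde determinant of $(z_a)_{a\in I}$, we have
\begin{equation}\label{Z}
Z_k^j\det\Psi=\sum_{|I|=k}\pm\,d_I\,d_{I^c}\prod_{a\in I}\chi_az_a^j\prod_{a\notin I}\varphi_a .
\end{equation}
Take $S=T(\ld)$, so that $f=\chi_a/\varphi_a$ on the sheet $\eta=z_a$. Multiply the matrix of rows by $\Psi$, and then by the matrix with entries $z_a^l/(\varphi_aR_\eta(z_a))$, $0\le l<N$. The result is block triangular, and we obtain $Z_k^j/Z_0=\pm\det(h_{j+i+l})_{i,l=0}^{k-1}$. Thus
\[
\frac{X_k}{B}=\pm\frac{Z_k^{q+N-k}}{Z_0},\qquad \frac{Y_k}{B}=\pm\frac{Z_k^{q+N-k+1}}{Z_0},\qquad \frac{B^+}{B}=\frac{Z_N^0}{Z_0}.
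\]
Moreover $Z_0(T(\ld))$ vanishes exactly when $T(\ld)$ has an eigenvector with first component zero, that is, at the $\mu_i$.

We claim that the polynomial
\[
\Pi(S)=\det S\cdot Z_0\,Z_N^0\prod_{0<k<N}Z_k^{q+N-k}Z_k^{q+N-k+1}
\]
has no repeated factor. Off the discriminant we can check this in the variables $(\Psi,z)$. There the first three factors are $\prod z_a$, $\prod\varphi_a$ and $\prod\chi_a$, up to units. For $0<k<N$ the polynomial (\ref{Z}) is irreducible, for the following reason. Its coefficients have no common factor. It is linear in each pair $(\varphi_a,\chi_a)$ and homogeneous in $\chi$. A factorisation would therefore split the index set into two parts, each meeting every $k$-subset $I$ in a fixed number of elements, which is impossible. These irreducible polynomials are visibly distinct.

The discriminant hypersurface is irreducible, and no factor of $\Pi$ vanishes identically on it. To see this, take an invertible $S$ with a double eigenvalue and a cyclic row vector $e$. The determinant defining $Z_k^j$ is nonzero for the pair of row vectors $(e,\,eS^{N-k-j})$, hence for a generic pair. A change of basis turns a generic pair into $(e_1^t,e_2^t)$. This proves the claim.

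Since $s>N$, we may add to $T\in\mathcal V$ arbitrary constants in the columns $2,\dots,N$, and arbitrary constant multiples of $\ld-\xi$ in the first column. So $(T,\ld)\mapsto T(\ld)$ is a submersion for $\ld\ne\xi$. By generic smoothness, $\Pi(T(\ld))$ has only simple zeros in $\ld\neq\xi$ for generic $T$.

At $\ld=\xi$, the matrix $T(\xi)$ is generic subject to $z_1=\zeta$ and $\Psi e_1\parallel e_1$. The terms of (\ref{Z}) with $1\notin I$ survive, so $Z_k^j\ne0$ there for $k<N$. It follows that $Z_0$ is proportional to $B$, and that all the conditions on zeros are met.

It remains to show that $a_k\not\equiv0$. Terms of $T$ of weight at most $s-N$ change $\eta$ and $f$ by a relative error $O(1/\ld)$, and so do not affect $a_k$. The condition $T(\xi)e_1=\zeta e_1$ can be met by adjusting such terms, so we may ignore it. Take
\[
T=\Lambda^s+t\,[E_{22}\Lambda^{-\rho_k},\Lambda^s],
\]
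which is a polynomial matrix because its terms have positive weight. To first order in $t$ we have $\eta=\kappa^s$ and $f=\kappa(1+t\kappa^{-\rho_k})$. Hence, to this order, $h_m=\ld^n$ and $h_{m+k}=t\ld^{n+\nu_k}$, while $h_{m+j}=O(t)$ for $0<|j|<N$. The Toeplitz matrix of $Y_k$ has $h_m$ on its superdiagonal and $h_{m+k}$ in its lower left corner. Therefore $a_k=\pm t+O(t^2)$.
\end{proof}

\end{document}
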